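# Overwriting arrows: short proofs for locally Markov walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Levine and Sava-Huss state two main theorems about locally Markov walks on finite graphs. The first identifies the stationary distribution and the limiting one-step probabilities. The second gives cutoff at time $m\log m$ for the uniform unicycle walk on the complete graph $K_m$. We give short elementary proofs of both, based on the observation that a walk overwrites exactly the arrows at the vertices it leaves. The proofs cover directed and periodic graphs, and complete graphs with or without loops. They also close gaps in the original arguments.

## 1. The theorems

Let $G=(V,E)$ be a finite, strongly connected directed graph, with loops allowed. Let $N_x\ne\emptyset$ be the set of out-neighbours of $x$. Each vertex $x$ carries a stochastic matrix $M_x$ on $N_x$ with strictly positive entries. Let $q_x$ be its stationary distribution, which is positive on $N_x$, and extend $q_x$ by zero to $V$.

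A *state* is a pair $(x,\rho)$, consisting of a position $x\in V$ and an *arrow* $\rho(v)\in N_v$ at every vertex $v$. A step from $(x,\rho)$ has two halves:

- **Turn:** replace $\rho(x)$ by a sample from $M_x(\rho(x),\cdot)$.
- **Move:** move the walker along the new arrow at $x$.

This defines a Markov chain $S_n=(X_n,\rho_n)$ with transition matrix $P$, called the *total chain*. Its first coordinate is the *locally Markov walk* [KLS, §2].

Let $U$ be the set of states $(x,\rho)$ in which following the arrows leads from every vertex to $x$. Following arrows always ends in a cycle, and distinct cycles are disjoint. So each of the following is equivalent to $(x,\rho)\in U$:

- **(a)** The arrows at the vertices other than $x$ form a spanning tree directed towards $x$.
- **(b)** The arrows have exactly one cycle (they form a *spanning unicycle*), and $x$ lies on it.

Every position $x$ occurs in $U$: point the other arrows along shortest paths to $x$. The *$q$-weighted unicycle measure* is the probability measure

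$$
\mu(x,\rho)=\frac1Z\,\mathbf 1_U(x,\rho)\prod_{v\in V}q_v(\rho(v)),
$$

where $Z$ is the normalizing constant.

**Theorem 1** ([KLS, Theorem 1.1]).

1. *The measure $\mu$ is the unique stationary distribution of the total chain.*
2. *For every initial distribution and all $x,y\in V$,*
$$
\lim_{n\to\infty}\mathbb P(X_{n+1}=x\mid X_n=y)=q_y(x).
$$

The limit is taken over those $n$ for which the conditional probability is defined. If $G$ is aperiodic, these include all large $n$.

The *uniform unicycle walk* on $K_m$ is the total chain on $U$ when $G=K_m$ and every row of every $M_x$ is uniform. Then $X_n$ is simple random walk and $\mu$ is uniform on $U$. The paper [KLS] defines $K_m$ without loops, but adds loops for its cutoff argument. We treat both cases at once, writing $D\in\{m-1,m\}$ for the out-degree. Put

$$
d(t)=\max_{a\in U}\|P^t(a,\cdot)-\mu\|,\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)<\varepsilon\},
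$$

where $\|\cdot\|$ is the total variation norm, that is, half the $\ell^1$ norm.

**Theorem 2** (quantitative form of [KLS, Theorem 1.2]). *Let $m\ge3$ and $\lambda_t=(m-1)(1-1/D)^t$. For every integer $t\ge0$,*

$$
d(t+2)\le\lambda_t+\frac1D,\qquad d(t+1)\ge1-\frac8{\lambda_t}. \tag{1}
$$

*Consequently, for every fixed $\varepsilon\in(0,1)$,*

$$
t_{\rm mix}(\varepsilon)=m\log m+O_\varepsilon(m).
$$

*In particular, the uniform unicycle walk has cutoff at time $m\log m$.*

## 2. Previous work and what is new

Both theorems are due to Kaiser, Levine and Sava-Huss [KLS], apart from the explicit bounds (1). Theirs are the only earlier arguments for these theorems that I know of.

Several ingredients are older. For an ordinary Markov chain, the stationary law of the last-exit tree was found by Anantharam and Tsoucas [AT]. Unicycles are the recurrent states of the rotor walk [HLMPPW]. For walks with local memory on undirected graphs, the stationary description "tree plus one independent arrow" appears in Chan, Greco, Levine and Li [CGLL].

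The new contribution is the simpler proofs, which compare with [KLS] as follows.

| Claim | Argument in [KLS] | Argument here |
|---|---|---|
| Theorem 1(1) | Classify the recurrent states using a time-reversed chain, check the balance equations, and prove irreducibility by changing one arrow at a time | Each half-step preserves $\mu$, and one closed walk resets all arrows |
| Theorem 1(2) | Irreducibility, the convergence theorem and the Markov chain tree theorem | The same closed walk gives a contraction |
| Theorem 2 | The backward Aldous–Broder algorithm and coupon-collector tail bounds | The mean and variance of the number of unvisited vertices |

No theorem about spanning trees or coupon collecting is used. The proofs also give exponential convergence in Theorem 1(2), the bounds (1), and the loopless case of Theorem 2. Section 5 describes the gaps in [KLS] that they close.

I borrow three ideas. The splitting into half-steps is [KLS, Corollary 3.1], where it is used to study eigenvectors. Propp and Wilson [PW] use the fact that a covering walk erases the initial tree in order to sample spanning trees. Counting untouched coordinates is the classical lower-bound method for random transpositions [DS].

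Both proofs use the following immediate consequence of the definition.

> **Overwriting.** Suppose the walker follows $x_0,x_1,\dots,x_n$. At each vertex among $x_0,\dots,x_{n-1}$, the final arrow is the last exit of this walk from that vertex, whatever the initial arrows were. All other arrows are unchanged.

## 3. Proof of Theorem 1

We first recall Doeblin's contraction. If a finite stochastic matrix $K$ has a column whose entries are all at least $\delta>0$, then for any probability vectors $\alpha,\beta$,

$$
\|\alpha K^k-\beta K^k\|\le(1-\delta)^k. \tag{2}
$$

Indeed, subtracting $\delta$ from that column does not change the action of $K$ on row vectors of sum zero. It leaves a nonnegative matrix with row sums $1-\delta$, which multiplies $\ell^1$ norms by at most $1-\delta$.

**Stationarity.** Sample $(x,\rho)$ from $\mu$. By (a), membership in $U$ does not depend on $\rho(x)$. Therefore

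$$
\text{given $x$ and the other arrows, }\rho(x)\text{ has law }q_x. \tag{3}
$$

Since $q_xM_x=q_x$, turning preserves $\mu$. By (b), given $\rho$, the position $x$ is uniform on the cycle of $\rho$. Moving advances $x$ one place around that cycle, so it too preserves $\mu$.

**Uniqueness.** Fix $y\in V$. By strong connectivity, there is a closed walk $W$ from $y$ that leaves every vertex at least once. From any state with position $y$, the walker follows $W$ with positive probability. By overwriting, it then arrives at a state $s$ that depends only on $W$.

The walker can reach $y$ from anywhere, so every state leads to $s$. Hence, for large $J$, column $s$ of $J^{-1}(P+\dots+P^J)$ is positive. By (2), this matrix has at most one stationary distribution, and therefore so does $P$. This proves part 1.

**Convergence.** Let $p$ be the period of $G$. We use the usual partition of $V$ into $p$ cyclic classes [N, Theorem 1.8.4]. Every edge leads from one class to the next, modulo $p$. For any sufficiently large multiple $\ell$ of $p$, there is a walk of length $\ell$ from any vertex to any vertex in the same class. Fix such an $\ell$, and let $C$ be the class of $y$. In the aperiodic case $C=V$.

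Put $L=\ell+|W|$, where $|W|$ is the length of $W$. This is a multiple of $p$, so $P^L$ moves no mass into or out of the set of states with position in $C$. Its restriction $K$ to that set is therefore stochastic and preserves $\mu_C=\mu(\,\cdot\mid\text{position in }C)$. Column $s$ of $K$ is positive: walk to $y$ in $\ell$ steps, then follow $W$. Let $\delta$ be the smallest entry of this column.

Suppose $\mathbb P(X_n=y)>0$, and write $n=kL+r$ with $0\le r<L$. The events $\{X_n\in C\}$ and $\{X_r\in C\}$ coincide. Applying (2) to $\mu_C$ and the law of $S_r$ given this event yields

$$
\|\mathbb P(S_n\in\cdot\mid X_n\in C)-\mu_C\|\le(1-\delta)^{\lfloor n/L\rfloor}.
$$

Position $y$ has positive probability under $\mu_C$, so we may condition further on it. Thus the law of $S_n$ given $X_n=y$ converges exponentially fast to $\mu(\,\cdot\mid\text{position }y)$. By (3), under this limit the arrow at $y$ has law $q_y$, so the next position has law $q_yM_y=q_y$. This proves part 2. ∎

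## 4. Proof of Theorem 2

**Unvisited vertices.** Fix $X_0$, and let $R_t$ be the number of vertices not among $X_0,\dots,X_t$. A step from outside a given set of $j$ vertices enters that set with probability $j/D$. So a given vertex other than $X_0$ is missed with probability $(1-1/D)^t$. Two such vertices are both missed with probability

$$
(1-2/D)^t\le(1-1/D)^{2t}.
$$

Thus $R_t$ is a sum of $m-1$ indicators whose pairwise covariances are nonpositive, and

$$
\mathbb E R_t=\lambda_t,\qquad \operatorname{Var}R_t\le\lambda_t. \tag{4}
$$

**Upper bound.** Run two copies of the chain, one from an arbitrary state and one from $\mu$. Any two out-neighbourhoods share at least $D-1$ of their $D$ elements. We can therefore couple the first steps so that the walkers land on the same vertex with probability at least $1-1/D$. If they do, give them identical steps from then on. Otherwise, let them continue independently. This is a valid coupling, because the law of a step does not depend on the arrows.

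If the walkers meet at time $1$ and $X_1,\dots,X_{t+1}$ include every vertex, then by overwriting the two states agree at time $t+2$. By Markov's inequality and (4), applied from time $1$, these positions miss some vertex with probability at most $\lambda_t$. The second copy always has law $\mu$, so

$$
d(t+2)\le \frac1D+\lambda_t.
$$

**Lower bound.** Start with arrows $\rho_0$ forming a directed cycle through all $m$ vertices, and with the walker at any vertex. This state is in $U$. Let

$$
A(\rho)=\#\{v:\rho(v)=\rho_0(v)\}.
$$

The measure $\mu$ is invariant under relabelling the vertices. So for fixed $v$, the $m-1$ disjoint events $\{\rho(v)=w\}$, $w\ne v$, have equal $\mu$-probability, which is at most $1/(m-1)$. Since $\rho_0(v)\neq v$ for every $v$, we get $\mathbb E_\mu A\le m/(m-1)\le2$. By Markov's inequality,

$$
\mu(A\ge\lambda_t/2)\le4/\lambda_t.
$$

On the other hand, unvisited vertices keep their arrows, so $A(\rho_{t+1})\ge R_t$. By (4) and Chebyshev's inequality,

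$$
\mathbb P\big(A(\rho_{t+1})\ge\lambda_t/2\big)\ge1-4/\lambda_t.
$$

Subtracting gives $d(t+1)\ge1-8/\lambda_t$, which completes the proof of (1).

**Cutoff.** Fix $c\in\mathbb R$ and put $t=\lfloor m\log m+cm\rfloor$. Since $\log(1-1/D)=-1/m+O(m^{-2})$, we have $\lambda_t\to e^{-c}$ as $m\to\infty$. For large $m$, (1) therefore gives $d(t+2)<\varepsilon$ if $c>\log(1/\varepsilon)$, and $d(t+1)>\varepsilon$ if $c<\log((1-\varepsilon)/8)$. Since $d$ is nonincreasing,

$$
\log\frac{1-\varepsilon}{8}-o(1)\;\le\;\frac{t_{\rm mix}(\varepsilon)-m\log m}{m}\;\le\;\log\frac1\varepsilon+o(1).
$$

Hence $t_{\rm mix}(\varepsilon)=m\log m+O_\varepsilon(m)$, and $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$. ∎

## 5. Gaps in the earlier argument

Nothing above depends on this section. Numbering refers to the arXiv version of [KLS].

**Directed and periodic graphs.** The irreducibility proof in [KLS, Proposition 3.5] traverses a directed path backwards. This needs reverse edges, which a directed graph may lack. The proof of [KLS, Proposition 3.7] uses convergence of the unconditioned law of $S_n$, which can fail when $G$ is periodic. Section 3 needs neither reverse edges nor aperiodicity.

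**The cover time.** On $K_m$ with loops, let $\tau$ be the first $n$ for which $\{X_0,\dots,X_n\}=V$. The proof of [KLS, Lemma 4.6] asserts that $S_t$, conditioned on $\tau<t$, has law exactly $\mu$. This fails for $t=m\ge3$. The conditioning forces $X_0,\dots,X_{m-1}$ to be distinct, so

$$
\rho_m(X_0)=X_1\ne X_2=\rho_m(X_1).
$$

A state in which every arrow points to the walker thus has conditional probability zero, although it has positive $\mu$-probability.

The lower bound on the mixing time in [KLS] is deduced from the identity $d(t)=\mathbb P(\tau\ge t)$ in Corollary 4.2 there. This identity also fails. For $t\le m-1$ its right side is $1$, whereas $d(t)<1$ because the chain stays in $U$ and $\mu$ is positive on $U$. Section 4 obtains the lower bound by counting the arrows that agree with the initial ones.

## References

[AT] V. Anantharam and P. Tsoucas, *A proof of the Markov chain tree theorem*, Statist. Probab. Lett. **8** (1989), 189–192.

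[CGLL] S. H. Chan, L. Greco, L. Levine and P. Li, *Random walks with local memory*, J. Stat. Phys. **184** (2021); arXiv:1809.04710.

[DS] P. Diaconis and M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete **57** (1981), 159–179.

[HLMPPW] A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp and D. B. Wilson, *Chip-firing and rotor-routing on directed graphs*, in *In and Out of Equilibrium 2*, Progr. Probab. **60**, Birkhäuser, 2008, 331–364.

[KLS] R. Kaiser, L. Levine and E. Sava-Huss, *Locally Markov walks on finite graphs*, Random Structures Algorithms **68** (2026), no. 1; arXiv:2412.13766.

[N] J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.

[PW] J. G. Propp and D. B. Wilson, *How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph*, J. Algorithms **27** (1998), 170–217.
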